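\documentclass[12pt,a4paper]{amsart}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CV}{\operatorname{CV}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\phi}{\varphi}

\newtheoremstyle{changebreak}{9pt}{9pt}{\itshape}{}{\bfseries}{.}{\newline}{}
\newtheoremstyle{defnbreak}{9pt}{9pt}{\normalfont}{}{\bfseries}{.}{\newline}{}
\swapnumbers
\theoremstyle{changebreak}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{defnbreak}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Connected preimages by deforming polynomials]{On connected preimages of
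simply-connected domains: a proof by deforming polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can two disjoint simply-connected domains both have connected preimage under a
transcendental entire function? Rempe-Gillen and Sixsmith proved that they can.
In fact there are infinitely many such domains for $e^z+z$, and more generally
for every \emph{vanilla} branched covering of the plane.

We give a short proof of this theorem, which needs no combinatorial description
of the map or of the domains. Collapsing the domains constructed so far to
points turns a large piece of the map into a polynomial. Finitely many zeros of
this polynomial are then moved together along a one-parameter family.
\end{abstract}

\maketitle

\section{Introduction}

In 1970, Baker \cite{baker} published an argument intended to show that the
completely invariant domains of a transcendental entire function are never
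disjoint. The argument makes no real use of iteration, and would have ruled out
a positive answer to the following question.

\begin{question}[Two domains with connected preimages]
Are there a transcendental entire function $f$ and disjoint simply-connected
domains $U,V\subset\C$ for which both $f^{-1}(U)$ and $f^{-1}(V)$ are connected?
\end{question}

Duval found a gap in Baker's reasoning in 2016 (see \cite[Section~7]{RS}).
Rempe-Gillen and Sixsmith then showed that the answer is in fact positive
\cite[Theorem~1.2]{RS}.

\begin{thm}[Connected preimages]\label{thm:example}
There are infinitely many pairwise disjoint simply-connected domains in $\C$
whose preimages under $z\mapsto e^z+z$ are all connected.
\end{thm}

The purpose of this note is to give a simpler proof of this result, and of the
general theorem behind it.

\subsection*{Topological results}
We use the setting of \cite{RS}.

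\begin{defn}[Branched coverings and vanilla functions]
A map $f\colon X\to Y$ of oriented surfaces is a \emph{branched covering} if $Y$
is covered by simply-connected domains $N$ such that, on each component of
$f^{-1}(N)$, the map $f$ is a power $z\mapsto z^d$, $d\geq1$, in suitable
oriented topological coordinates. We write $\CV(f)$ for the set of critical
values. A critical value is \emph{simple} if exactly one of its preimages is
critical, and the local degree there is two.

A branched covering is \emph{vanilla} if $X$ and $Y$ are non-compact and
simply-connected, all critical values are simple, and $\CV(f)$ is infinite and
discrete in $Y$ (that is, it has no accumulation point in $Y$).
\end{defn}

The main result of \cite{RS} (Theorem~1.11 and Corollary~1.12 there) is as
follows.

\begin{thm}[Connected preimages for vanilla functions]\label{thm:main}
If $f\colon X\to Y$ is vanilla, then $Y$ contains pairwise disjoint
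simply-connected domains $U_1,U_2,\dots$ such that every $f^{-1}(U_j)$ is
connected.
\end{thm}

The meromorphic example and the example in the Eremenko--Lyubich class
\cite[Theorems~1.5 and~1.7]{RS} are deduced there from this statement, so the new
proof serves for them too. It also shows easily that all the $U_j$ can be given
the same boundary (Observation~\ref{obs:wada}), a fact stated without details in
\cite[Remark~1.13]{RS}. We do not treat the separate results of \cite{RS} on
asymptotic values and on disconnected preimages.

\subsection*{Earlier work}
The only previous proof of Theorem~\ref{thm:main} known to us is the original
one. From it we keep the outer scheme, in which Jordan domains are enlarged in
turn as for the Lakes of Wada. The difficulty lies in the enlargement. In
\cite{RS} it is carried out by hand, using an exhaustion that gains one critical
value at a time, a lemma on Dehn twists, a complete description of the preimage
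of a ``partial configuration'', and an analysis of the lifts of a spiralling
channel \cite[Propositions~3.3, 3.4, 4.2 and~4.3]{RS}. None of these is needed
here. Our enlargement applies to an arbitrary finite collection of disjoint
discs, so no structure has to be carried through the induction. In exchange, it
gives no picture of the domains.

The two ideas that we use instead are classical in the topological study of
polynomials. The first is that a finite branched covering of the plane by a plane
is a polynomial in suitable coordinates; compare Thom \cite{thom}. The second is
that the topology does not change in a connected family with constant branching;
it underlies the work of Hurwitz \cite{hurwitz} and Zdravkovska \cite{Z}. Closest
to our argument is a theorem of Khovanskii and Zdravkovska \cite{KZ} (see also
\cite[Chapter~5]{LZ}): the branching data determine the topological type of a
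polynomial when the non-simple part of these data is small compared to the
degree. Proposition~\ref{prop:gather} can be seen as a relative of this theorem
with marked points, and the use of interpolation to exploit such a degree bound
comes from the same circle of ideas. We prove the proposition directly, and use no
result from the papers above.

\subsection*{Structure}
Section~\ref{sect:overview} explains the idea, and Section~\ref{sect:prelim}
recalls two standard facts. Theorem~\ref{thm:main} is proved in
Section~\ref{sect:proof}, and Theorem~\ref{thm:example} in
Section~\ref{sect:example}.

\subsection*{Notation and terminology}
A \emph{disc} is the closure of a Jordan domain, and $B(a,r)$ is the open
Euclidean ball with centre $a$ and radius $r$. Non-compact simply-connected
surfaces are homeomorphic to the plane, so for a vanilla function we always take
$X=Y=\C$, as topological spaces, and $f(0)=0$.

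\section{An overview of the construction}\label{sect:overview}

Given disjoint discs $K_1,\dots,K_n$, we wish to enlarge $K_1$, avoiding the
others, so that finitely many given components of $f^{-1}(K_1)$ merge. Restrict
$f$ to a very large disc, and collapse each $K_i$ and each of its preimage
components to a point. The result is a polynomial $g$ of very large degree, and
the components to be merged become a set $Z$ of zeros of $g$.

If the points of $Z$ were very close together, a small round disc about $0$ would
do what we want. So we replace $Z$ by $tZ$, where $t$ is small. Since the degree
is large, there is room to do this by interpolation while keeping the branching
over the other collapsed discs. Critical values collide for only finitely many
$t$, and since $t$ is \emph{complex}, we can return to $t=1$ without a collision.
On the way, the moving critical values drag the round disc into the required
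shape.

\section{Preliminary results}\label{sect:prelim}

We use two elementary facts of plane topology. First, by the Schoenflies
theorem, every disc is round in suitable coordinates. Hence it can be enlarged
slightly, and collapsing finitely many disjoint discs in a plane to separate
points gives a plane again. Second, if paths $p_1,\dots,p_k\colon[0,1]\to\C$ take
distinct values at each time, then there is an isotopy $(\psi_s)$ of $\C$ with
$\psi_0=\id$ and $\psi_s(p_i(0))=p_i(s)$ for all $i$ and $s$.

The next two statements are also well known (for the first, compare
\cite[Proposition~3.1]{RS}). We include the short proofs.

\begin{prop}[Preimages of discs]\label{prop:discs}
Let $f$ be vanilla or a non-constant polynomial, and let $K$ be a disc with
$\partial K\cap\CV(f)=\emptyset$. Then each component $\tilde K$ of $f^{-1}(K)$
is a disc, and $f\colon\tilde K\to K$ is a branched covering of finite degree.
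This degree is one more than the number of critical points in $\tilde K$,
counted with multiplicity.
\end{prop}

\begin{proof}
The set $f^{-1}(K)$ is a surface with boundary $f^{-1}(\partial K)$, and its
components correspond to the orbits of the monodromy group of $f$ over
$K\setminus\CV(f)$. This group is generated by loops around the finitely many
critical values in $K$, and each of these moves only finitely many points. So all
orbits are finite. Thus $\tilde K$ is compact and is mapped with finite degree.

Let $\Omega$ be a Jordan domain with $\partial\Omega\subset\tilde K$. Since $f$
is open, $f(\Omega)$ is a bounded open set with boundary in $K$. It therefore
misses the unbounded connected set $\C\setminus K$, and so
$\Omega\subset\tilde K$. Hence $\tilde K$ is a disc. The last claim is the
Riemann--Hurwitz formula.
\end{proof}

\begin{prop}[Polynomial models]\label{prop:model}
Let $S$ be homeomorphic to the plane, and let $h\colon S\to\C$ be a branched
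covering of finite degree. Then $h\circ\phi^{-1}$ is a polynomial for some
homeomorphism $\phi\colon S\to\C$.
\end{prop}

\begin{proof}
Pull back the complex structure of $\C$ by $h$. By the uniformisation theorem,
$h$ becomes a proper holomorphic map to $\C$, defined either on $B(0,1)$ or on
$\C$. In the first case, let $p$ be a polynomial with the same zeros as $h$,
counting multiplicity. Then $p/h$ is holomorphic and tends to zero at the unit
circle, contradicting the maximum principle. In the second case, $h$ is a proper
entire function, and so a polynomial.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

The heart of the proof is a statement about polynomials.

\begin{prop}[Gathering zeros]\label{prop:gather}
Let $g$ be a non-constant polynomial, and let $\Lambda\subset\C$ be a finite set
containing $0$ such that all critical values of $g$ outside $\Lambda$ are simple.
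Suppose that $M\subset g^{-1}(\Lambda)$ contains every critical point in
$g^{-1}(\Lambda)$, and that
\begin{equation}\label{eqn:room}
  \sum_{x\in M}m_x\leq\deg g,
\end{equation}
where $m_x$ is the local degree of $g$ at $x$.

Then there is a disc $G$, with $0\in\interior G$ and $G\cap\Lambda=\{0\}$, such
that $Z=M\cap g^{-1}(0)$ lies in a single component of $g^{-1}(G)$.
\end{prop}

\begin{proof}
We may assume that $Z\neq\emptyset$ and, after translating the variable, that
$0\in Z$. Set $W=M\setminus Z$ and
\[
  A_t(z)=\prod_{x\in Z}(z-tx)^{m_x},\qquad P(z)=\prod_{x\in W}(z-x)^{m_x}.
\]
Let $T$ be the set of $t\in\C$ for which $A_t$ and $P$ are coprime. Since
$0\notin W$, the set $T$ has finite complement and contains $0$ and $1$.

\smallskip
\emph{The family.}
For $t\in T$, the polynomial $P$ is invertible modulo $A_t$. So there is a unique
polynomial $H_t$ with $\deg H_t<\deg A_t$ such that
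\[
  g_t=g+PH_t\quad\text{is divisible by }A_t.
\]
As $A_t$ is monic, this is a non-singular linear system for the coefficients of
$H_t$, whose entries are polynomials in $t$. Hence the coefficients of $g_t$ are
rational functions of $t$ with no poles in $T$. We have $g_1=g$ by uniqueness.
By~\eqref{eqn:room}, $\deg(PH_t)<\deg g$, so every $g_t$ has the same leading
term as $g$.

\smallskip
\emph{The critical values.}
By construction, $g_t=0$ on $tZ$ and $g_t=g$ on $W$, and
\[
  g_t'(z)=Q_t(z)\prod_{x\in Z}(z-tx)^{m_x-1}\prod_{x\in W}(z-x)^{m_x-1}
\]
for a polynomial $Q_t$. Its degree $N$ and its leading coefficient do not depend
on $t$, and its other coefficients are again rational with no poles in $T$. Let
$v_1(t),\dots,v_N(t)$ be the values of $g_t$ at the zeros of $Q_t$, listed with
multiplicity. Then
\begin{equation}\label{eqn:cv}
  \CV(g_t)\subset\Lambda\cup\{v_1(t),\dots,v_N(t)\}.
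\end{equation}
The product
\[
  \Delta(t)=\prod_{k\neq l}\bigl(v_k(t)-v_l(t)\bigr)\cdot
            \prod_{k}\prod_{\lambda\in\Lambda}\bigl(v_k(t)-\lambda\bigr)
\]
is a symmetric polynomial in the zeros of $Q_t$, with coefficients rational in
$t$, and so is a rational function of $t$. The zeros of $Q_1$ are the critical
points of $g$ outside $M$. By hypothesis, they are simple and have distinct
values outside $\Lambda$, so $\Delta(1)\neq0$. Therefore
$T^*=\{t\in T\colon\Delta(t)\neq0\}$ contains $1$ and has finite complement in
$\C$. In particular, $T^*$ is path-connected and accumulates at $0$.

\smallskip
\emph{A disc for small $t$.}
Choose $\rho>0$ with $B(0,2\rho)\cap\Lambda=\{0\}$. The map
$(t,z)\mapsto g_t(z)$ is continuous at $(0,0)$ and vanishes there. So, for a
sufficiently small $\tau\in T^*$, we have $|g_\tau|<\rho$ on a ball containing
$\tau Z$. Let $G_0$ be a closed ball about $0$, of radius between $\rho$ and
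$2\rho$, whose boundary contains no $v_k(\tau)$. Then $\tau Z$ lies in the
interior of one component of $g_\tau^{-1}(G_0)$. By
Proposition~\ref{prop:discs}, the boundary of this component is a Jordan curve
$\gamma_0\subset g_\tau^{-1}(\partial G_0)$, which winds once around each point
of $\tau Z$.

\smallskip
\emph{Returning to $t=1$.}
Let $t(s)$, $0\leq s\leq1$, be a path in $T^*$ from $\tau$ to $1$. Along it, the
points $v_k$ remain distinct and outside $\Lambda$, and can be labelled
continuously. Take an isotopy $(\psi_s)$ of $\C$, starting at the identity, that
fixes $\Lambda$ pointwise and satisfies $\psi_s(v_k(\tau))=v_k(t(s))$. Set
$G_s=\psi_s(G_0)$. Then $0\in\interior G_s$ and $G_s\cap\Lambda=\{0\}$, and by
\eqref{eqn:cv} there is no critical value of $g_{t(s)}$ on $\partial G_s$.

The polynomials $g_{t(s)}$ have constant degree, so
$(s,z)\mapsto(s,g_{t(s)}(z))$ is a covering map over the set of pairs $(s,w)$
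with $w\notin\CV(g_{t(s)})$. Hence $\gamma_0$ extends to a homotopy of closed
curves $\gamma_s$ with
\[
  g_{t(s)}\circ\gamma_s=\psi_s\circ g_\tau\circ\gamma_0 .
\]
The right-hand side takes values in $\partial G_s$, so $\gamma_s$ never meets
the zeros $t(s)Z$ of $g_{t(s)}$. It follows that $\gamma_1$ winds once around
each point of $Z$. The component of $g^{-1}(G_1)$ containing $\gamma_1$ is a
disc by Proposition~\ref{prop:discs}, and therefore contains $Z$. We take
$G=G_1$.
\end{proof}

We now transfer this to vanilla functions.

\begin{prop}[Enlarging one disc]\label{prop:enlarge}
Let $f\colon X\to Y$ be vanilla, let $K_1,\dots,K_n\subset Y$ be pairwise
disjoint discs, and let $L\subset X$ be compact. Then there is a disc $K'$,
disjoint from $K_2,\dots,K_n$, such that $K_1\subset\interior K'$ and
$L\cap f^{-1}(K_1)$ lies in a single component of $f^{-1}(K')$.
\end{prop}

\begin{proof}
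By enlarging the $K_i$ slightly, we may assume that no critical value lies on
their boundaries. Consider radii $r$ for which the boundary of
$D_r=\overline{B(0,r)}$ avoids $\CV(f)$. Let $\tilde D_r$ be the component of
$f^{-1}(D_r)$ containing $0$, and let $d_r$ be the degree of $f$ on it. Any ball
about $0$ has bounded image, and so lies in $\tilde D_r$ for large $r$. As $f$
has infinitely many critical points, $d_r\to\infty$ by
Proposition~\ref{prop:discs}.

Fix $r$ so large that $D_r$ contains all the $K_i$, and $\tilde D_r$ contains
$L$ and the finitely many critical points in $\bigcup_if^{-1}(K_i)$. Then fix
$R>r$ with
\begin{equation}\label{eqn:large}
  d_R\geq n\,d_r .
\end{equation}

In $\interior D_R$, collapse each $K_i$ to a point. In $\interior\tilde D_R$,
collapse each component of each $f^{-1}(K_i)$ to a point; by
Proposition~\ref{prop:discs}, these components are finitely many disjoint discs.
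Both quotients are planes. Denoting the quotient maps by
$\pi\colon\interior D_R\to\C$ and $\tilde\pi\colon\interior\tilde D_R\to\C$, we
obtain a map $g$ with
\[
  g\circ\tilde\pi=\pi\circ f .
\]
Over a thin annulus around $K_i$, the map $f$ is unbranched. So $g$ is a
branched covering of degree $d_R$, whose local degree at a collapsed component is
the degree of $f$ on that component. All other local degrees are unchanged. We
may assume that $\pi(K_1)=\{0\}$ and, by Proposition~\ref{prop:model}, that $g$
is a polynomial.

Let $\Lambda=\pi(K_1\cup\dots\cup K_n)$, and let $M$ consist of the points
obtained from those collapsed components that lie in $\tilde D_r$. The critical
values of $g$ outside $\Lambda$ are simple, since $f$ is vanilla. A collapsed
component of degree at least two contains a critical point of $f$, and hence lies
in $\tilde D_r$. So $M$ contains every critical point of $g$ over $\Lambda$.
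Finally, the local degrees at the points of $M$ add up to $d_r$ over each of the
$n$ points of $\Lambda$, so~\eqref{eqn:large} gives~\eqref{eqn:room}.

Let $G$ be the disc given by Proposition~\ref{prop:gather}, and let $E$ be the
component of $g^{-1}(G)$ containing $M\cap g^{-1}(0)$. Since $\partial G$ avoids
$\Lambda$, the set $K'=\pi^{-1}(G)$ is a disc, bounded by the Jordan curve
$\pi^{-1}(\partial G)$. It contains $K_1$ in its interior and misses the other
$K_i$. The quotient map $\tilde\pi$ has connected fibres, so $\tilde\pi^{-1}(E)$
is a connected subset of $f^{-1}(K')$. It contains
$\tilde D_r\cap f^{-1}(K_1)\supset L\cap f^{-1}(K_1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At the start of stage $n\geq1$ we have $n-1$ pairwise disjoint discs. Add an
$n$-th disc, disjoint from them. Then enlarge each of the $n$ discs in turn by
Proposition~\ref{prop:enlarge}, with $L=\overline{B(0,n)}$, and call the
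resulting pairwise disjoint discs $K_1^n,\dots,K_n^n$. Since
$K_j^n\subset\interior K_j^{n+1}$, the sets
\[
  U_j=\bigcup_{n\geq j}K_j^n
\]
are pairwise disjoint simply-connected domains.

Any two points of $f^{-1}(U_j)$ belong to $B(0,n+1)\cap f^{-1}(K_j^n)$ for some
$n$. They then lie in one component of $f^{-1}(K_j^{n+1})\subset f^{-1}(U_j)$.
So $f^{-1}(U_j)$ is connected.
\end{proof}

Because the discs in Proposition~\ref{prop:enlarge} are arbitrary, we are free to
enlarge them further between the steps.

\begin{obs}[Common boundary]\label{obs:wada}
In Theorem~\ref{thm:main}, one can arrange that
$\partial U_j=Y\setminus\bigcup_iU_i$ for every $j$.
\end{obs}

\begin{proof}
Let $(B_n)$ be a sequence of balls that forms a base of the topology, with each
ball repeated infinitely often. At the end of stage $n$, unless $B_n$ is covered
by the $n$ discs, extend each of them by a thin channel so that it meets $B_n$,
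keeping them disjoint. This is possible because the complement of finitely many
disjoint discs is connected.

If $y\notin\bigcup_iU_i$, then every $B_n$ containing $y$ meets every $U_j$, so
$y\in\partial U_j$. The other inclusion holds because the $U_i$ are open and
pairwise disjoint.
\end{proof}

\section{The example}\label{sect:example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We check that $f(z)=e^z+z$ is vanilla. Its critical points are the points
$(2k+1)\pi i$, $k\in\Z$. They have local degree two, and their images
$(2k+1)\pi i-1$ are distinct and do not accumulate in $\C$.

Each line $\{\im z=k\pi\}$, $k\in\Z$, is mapped into itself. Hence every
component of the preimage of a ball lies in a horizontal strip. Since
$f(z)\to\infty$ as $z\to\infty$ within such a strip, the component is bounded,
and so is mapped properly onto the ball. If the ball contains no critical value
except perhaps its centre, this proper map is equivalent to some
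$z\mapsto z^d$. Thus $f$ is a vanilla branched covering, and
Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
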